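\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\square$\par\smallskip}
\begin{document}

\title{Classification of Short Periodic, Chaotic and Random Sequences with Optimal Error Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compression-based measures are widely used to classify symbolic sequences that are too short for entropy estimation. Balasubramanian {\it et al.} [arXiv:1205.4886] applied one such measure, built on Non-Sequential Recursive Pair Substitution (NSRPS), to four-symbol data from the logistic map and from uniform noise. With 25 learning symbols and 10 test symbols, it identified periodic, chaotic and random data in 60\%, 48\% and 38\% of trials. The evidence for this method and its successors is numerical.

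In this paper, we prove that the NSRPS measure separates the three classes for long sequences, and then give a better classifier for short ones. On the same task, its success probabilities are proved to be at least 100\%, 98.7\% and 92.6\%, or 100\%, 54.6\% and 92.6\% if the periodic data retain their transients. It never mistakes a chaotic orbit of any unimodal map for noise. When the middle bin boundary is the turning point, it misclassifies a random sequence of length $L$ with probability $(\frac34+o(1))L^22^{-L}$, the least possible under that guarantee. For arbitrary unknown bins, the least possible probability is $L^{2+o(1)}2^{-L}$, and the classifier attains it.
\end{abstract}

\maketitle

\section{Introduction}

Shannon's entropy~\cite{Shannon} turns the complexity of a source into a number. If blocks $u$ of length $\ell$ have probabilities $p(u)$, the entropy per symbol is
\begin{equation}
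H=-\lim_{\ell\to\infty}\frac1\ell\sum_{|u|=\ell}p(u)\log p(u).
\end{equation}
All logarithms are to base 2. With four symbols, periodic data have $H=0$, the fully chaotic logistic map has $H=1$, and uniform noise has $H=2$. This limit cannot be read from ten symbols, so other methods are needed for short records.

Benedetto {\it et al.}~\cite{BCL} classify a text by appending it to known texts and comparing compressed lengths. Balasubramanian {\it et al.}~\cite{Source} replaced the compressed length by the number of steps~\cite{Measure} of the NSRPS algorithm~\cite{Ebeling}, and obtained better results on short periodic, chaotic and random sequences. The measure was later developed under the name Effort-To-Compress~\cite{ETC,Noisy}. It can separate ensembles of 50 periodic and 50 chaotic records at lengths as small as six~\cite{Three}. Neural classifiers have also been studied~\cite{NN}. These numerical studies do not bound the error for a single record.

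Rigorous work on NSRPS, also known as Re-Pair, includes entropy estimation~\cite{BCG} and bounds on compressed size~\cite{NR,Ganczorz}. These bounds lose a factor of two in the number of steps, which is exactly the ratio between the entropies of noise and chaos above. The universal classifiers of Ziv and Gutman~\cite{Ziv,Gutman} have guarantees in the limit of long learning and test sequences.

Another approach looks for patterns that a deterministic map cannot produce. Amig\'o {\it et al.}~\cite{Amigo} use forbidden order patterns of real-valued data, and Arroyo {\it et al.}~\cite{Arroyo} recover order patterns from binary itineraries. Archer~\cite{Archer} and Elizalde and Moore~\cite{EM} characterize the permutations realized by the tent map and bound their number. Forbidden words have been studied for a known map with a fixed partition~\cite{Bollt,Lacasa}. We take the idea of forbidden patterns from this literature. In our problem, however, only the symbols are observed, and both the map and the bin boundaries are unknown.

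The question is how small the error can be in that setting. We answer it for unimodal maps by counting the words that they produce over all partitions (Theorem~\ref{thm:main}), and deduce explicit success probabilities for the task of~\cite{Source} (Theorem~\ref{thm:bench}). We also prove that the NSRPS measure itself separates the classes (Theorem~\ref{thm:nsrps}). To our knowledge these three results are new. No simulations are used.

Section II analyzes the NSRPS measure. Section III describes the new classifier, and Section IV proves its error bounds and compares them with~\cite{Source}. Section V gives conclusions and open problems.

\section{The NSRPS Measure on Long Sequences}

We call a map $f$ of a bounded interval into itself {\it unimodal} if it is nondecreasing on a left subinterval (branch 0) and nonincreasing on the rest (branch 1). Divide the interval into four consecutive subintervals, the {\it bins} $0,1,2,3$. An orbit $x_{i+1}=f(x_i)$ gives the {\it word} $w=w_1\dots w_L$, where $w_i$ is the bin of $x_i$. A {\it random} word is uniform on $\{0,1,2,3\}^L$.

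The {\it benchmark} of~\cite{Source} uses $f(x)=ax(1-x)$, a uniform initial point, and four equal bins, which we take on $[0,1]$. Its chaotic source is $a=4$. The substitution $x=\sin^2(\pi\theta/2)$ turns this map into the tent map $T(\theta)=1-|2\theta-1|$, with initial density $\frac\pi2\sin\pi\theta$. Each sequence of $L$ branches corresponds to a $\theta$-interval of length $2^{-L}$. Its probability $P$ therefore satisfies
\begin{equation}
4^{-L}\le\sin^2(\pi2^{-L-1})\le P\le\tfrac\pi2\,2^{-L}.
\label{eq:cyl}
\end{equation}

One NSRPS step finds a pair of adjacent symbols with the largest number of non-overlapping occurrences and replaces them, from left to right, by a new symbol. Ties may be broken arbitrarily. The measure $N(w)$ is the number of steps needed to reach a constant string. For example, $023023\mapsto4343\mapsto55$ gives $N=2$.

\begin{theorem}\label{thm:nsrps}
Let $\epsilon=\log\log L/\log L$.

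(a) If $w$ has period $p$, then $N=O(\sqrt{pL})$.

(b) For every unimodal map, choice of bins and orbit,
\[
N\le\frac{2L}{\log L}\Big(1+\epsilon+O\big(1/\log L\big)\Big).
\]

(c) For the chaotic source of the benchmark, $N\ge(1-o(1))L/\log L$ with probability tending to one.

(d) For a random word, with probability tending to one,
\[
N\ge\frac{2L}{\log L}\big(1+(2-o(1))\epsilon\big).
\]
\end{theorem}

Thus, for fixed $p$, the thresholds $L^{2/3}$ and $(2L/\log L)(1+\frac32\epsilon)$ classify all three sources with vanishing error. The leading term in (b) is the known one~\cite{NR}, and the separation comes from the second term. Part (d) is an analogue for random words of a worst-case bound for concatenation circuits~\cite{Merekin,Kochergin}.

\pf{Proof of (a) and (b)}
Each symbol spells a factor of $w$. A segment whose ends are still symbol boundaries has been rewritten exactly as it would be in isolation under the same substitutions. This follows by induction, since no replacement has crossed its ends. Hence different pairs in the current string spell different words (compare~\cite{NR}).

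Suppose the current string has $M$ adjacent pairs and the next step makes $\kappa$ replacements. Every pair then occurs at most $2\kappa$ times, overlaps included. Let $W(\ell)$ count the distinct nonempty factors of $w$ of length at most $\ell$. At least $M-2\kappa W(\ell)$ pairs spell more than $\ell$ letters, and together the pairs spell at most $2L$ letters. For every integer $u\ge1$, therefore,
\begin{equation}
2L\ge uM-2\kappa\sum_{\ell<u}W(\ell).
\label{eq:pairs}
\end{equation}

In (a), $W(\ell)\le p\ell$. Taking $u=\lceil4L/M\rceil\le5L/M$ gives $\kappa\ge2M^2/(25pL)$. So $1/M$ grows by at least $2/(25pL)$ per step, and $M\le\sqrt{pL}$ after $O(\sqrt{pL})$ steps. At most $M$ steps then remain.

In (b), $f^j$ has at most $2^j$ monotone pieces, so the bin of $f^j(x)$ is constant on each of at most $4\cdot2^j$ intervals. Superposing these partitions for $j<\ell$ gives at most $4\cdot2^\ell$ words of length $\ell$. The sum in (\ref{eq:pairs}) is thus at most $8\cdot2^u$.

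It follows that $\kappa\ge L/(8(u-1)2^u)$ whenever $M\ge2L/(u-1)$. At most $1+16\cdot2^u/(u-2)$ steps therefore start with $2L/(u-1)\le M<2L/(u-2)$. Summing over $4\le u\le v$ gives
\[
N\le\frac{2L}{v-1}+O(2^v/v).
\]
Take $v=\lfloor\log L-\log\log L\rfloor$.
\eop

\pf{Proof of (c) and (d)}
At most
\begin{equation}
(4(r+4))^{r+m}
\label{eq:count}
\end{equation}
words reduce to $m$ symbols in $r$ steps. To see this, expand each created symbol only at its first appearance. The resulting forest has $r$ internal nodes and $r+m$ leaves. Its shape takes $2r+m$ bits, and each leaf names a letter or an internal node.

A constant string is specified by one symbol and by $L$. So at most $(g+1)(4(g+4))^{g+1}$ words have $N\le g$. With $g=\lfloor(1-\eta)L/\log L\rfloor$ for any fixed $\eta>0$, (\ref{eq:cyl}) proves (c).

For (d), note that $\kappa$ never increases, because every new pair contains the new symbol. Let $r$ be the number of steps with $\kappa\ge2$, and $m$ the length after them. Unless $w$ is a proper power, which is exponentially unlikely, the remaining steps shorten the string one symbol at a time to length at most three. Hence $N\ge r+m-3$. Fix $0<\eta<1$ and put $G=(2L/\log L)(1+(2-\eta)\epsilon)$.

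By (\ref{eq:count}), the number of words with $r\le L\epsilon^2$ and $r+m\le G$ has logarithm at most
\[
G\log L\,\big(1-(2-o(1))\epsilon\big)=2L\big(1-(\eta-o(1))\epsilon\big).
\]
These words have vanishing probability.

Next put $\ell=\lceil\frac12\log L+2\log\log L\rceil$. Two given windows of length $\ell$ agree with probability $4^{-\ell}$, even if they overlap. By Markov's inequality, with probability tending to one at most $L/\log^3L$ positions start a repeated window. Each of the $m$ symbols spells a letter or a repeated word, so $L\le m\ell+L/\log^3L$. Thus $m\ge(2L/\log L)(1-O(\epsilon))$. If $r>L\epsilon^2$, this gives $r+m>G$ for large $L$.
\eop

The relative gap that we have proved is only about $\epsilon$, and it gives no guarantee at length 10. For short words we use the order of the bins, which NSRPS ignores.

\section{Classification by Order Constraints}

The {\it itinerary} of a point is the infinite binary sequence of branches visited by its orbit. We use the standard ordering rule~\cite{MT}: if two itineraries first differ at letter $u$, the smaller point is the one whose first $u$ letters contain an even number of ones. The rule holds because branch 0 preserves order and branch 1 reverses it.

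Call an orbit {\it resolved} if any two of its points in different bins have different itineraries. Every orbit that is not asymptotically periodic is resolved, and this includes every chaotic orbit. Indeed, if $x_i$ and $x_{i+d}$ share an itinerary, that itinerary has period $d$. The subsequences with step $2d$ are then monotone from time $i$ on, and converge.

Call the bins {\it aligned} if bins 0 and 1 together form branch 0. The benchmark has aligned bins.

Let $g_0(y)=y/2$ and $g_1(y)=1-y/2$. For $s\in\{0,1\}^L$ and $0<z<1$, define
\[
y_{L+1}=z,\qquad y_i=g_{s_i}(y_{i+1})\quad(1\le i\le L).
\]
We say that $w$ is {\it compatible} with $(s,z)$ if
\begin{equation}
w_i<w_j\ \Longrightarrow\ y_i<y_j\qquad(1\le i,j\le L).
\label{eq:compat}
\end{equation}
Let $U_L$ be the set of words compatible with some $(s,z)$. Let $V_L\subseteq U_L$ consist of those for which one can take $s_i=\lfloor w_i/2\rfloor$.

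\begin{lemma}\label{lem:model}
The words of resolved orbits, over all unimodal maps and all bins, form exactly $U_L$. Over aligned bins they form exactly $V_L$.
\end{lemma}

\pf{Proof}
Every binary sequence is an itinerary of a unique point under $T$, if $1/2$ may receive either letter. Let $y_i$ be the point corresponding to the itinerary of $x_i$. Then $y_{i+1}=T(y_i)$, and $x_i<x_j$ implies $y_i\le y_j$.

If $y_i=y_j$ with $i\ne j$, this point is periodic. It never reaches $1/2$, so it has only one itinerary. For a resolved orbit this forces $w_i=w_j$. Hence (\ref{eq:compat}) holds, and since its inequalities are strict, $z$ can be taken in $(0,1)$.

Conversely, in (\ref{eq:compat}) we may take $z$ irrational. The $y_i$ then begin a tent orbit that is not asymptotically periodic. Place bin boundaries between the groups of points with different letters. For $w\in V_L$, the middle boundary can be $1/2$.
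\eop

The classifier has two stages. The first uses no learning data. The second uses only a learning word $A$ from the periodic source.
\begin{itemize}
\item {\it Random or deterministic.} Declare $w$ random if $w\notin V_L$. If the bins are not known to be aligned, use $U_L$ instead.
\item {\it Periodic or chaotic.} Let $p$ be the least period of $A$. Declare a remaining word periodic if it has period $p$, and chaotic otherwise. We call this the {\it period rule}.
\end{itemize}

Reference~\cite{Source} does not say whether transients were removed from its periodic data. To cover the case where they were kept, we also consider a cruder second stage. Let $\delta(w)$ be the length of the longest run of zeros that follows a nonzero letter within $w_2\dots w_L$. The {\it depth rule} declares $w$ chaotic if $\delta(w)>\max(1,\delta(A))$, and otherwise assigns it to the periodic source.

Membership in $V_L$ is a system of linear inequalities in the single unknown $z$, and takes $O(L^2)$ arithmetic operations. For example, $s=0110$ gives
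\[
(y_1,y_2,y_3,y_4)=\Big(\frac14+\frac z{16},\ \frac12+\frac z8,\ 1-\frac z4,\ \frac z2\Big).
\]
The word $0231$ is compatible for $z>4/7$. The word $0321$ requires $y_3<y_2$, which is impossible, so it is declared random. For $U_L$, one tries each bin as the location of the turning point, and both branches for each visit to that bin. This search can take exponential time.

\section{Results}

By Lemma~\ref{lem:model}, the first stage never rejects a resolved orbit. Any rule that sees only $w$ and has this guarantee must accept all of $U_L$, or all of $V_L$ for aligned bins. The first stage therefore has the least possible error on random words at every length, namely
\[
e_L^{\rm al}=|V_L|4^{-L},\qquad e_L=|U_L|4^{-L}.
\]
Our main result determines their size. Put $\mu=L-2+2^{1-L}$.

\begin{theorem}\label{thm:main}
(a) For $L\ge5$, $e_L^{\rm al}\le\frac34L^22^{-L}$. Moreover,
\[
e_L^{\rm al}=\tfrac34L^22^{-L}\big(1+O(1/L)\big).
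\]

(b) For every $L$,
\[
e_L\le\bigg[\binom{L+3}3+\mu\binom{L+2}2\bigg]2^{-L}.
\]

(c) $e_L^{\rm al}\le e_L=O\big(L^2(\log L)^7\,2^{-L}\big)$.
\end{theorem}

\subsection{Counting deterministic words}

Fix $s$. The {\it lines} $y_1,\dots,y_L$ are affine functions of $z$ with distinct slopes. It suffices to consider values of $z$ at which no two coincide. The {\it levels} of a word are $k_1\le k_2\le k_3$, where $k_t$ counts its letters smaller than $t$. Given $z$ and the levels, exactly one word is compatible.

Level $k$ {\it switches} at $z$ if the set of the $k$ lowest lines changes there. As $z$ increases, the word with given levels changes exactly when one of them switches. It never returns to an earlier value, because (\ref{eq:compat}) defines an interval of $z$.

For $1\le d<L$, let $B_d$ be the last $d$ letters of $s$. Let $P_d=B_dB_d\cdots$, and let $z_d$ be the point with this itinerary under $T$. Call $d$ {\it good} if $B_d$ is neither a power of a shorter word nor the single letter 0. Let $r_d$ be the largest $r\le L-d$ such that $s_j=s_{j-d}$ for all $j>L-r$. Among the last $r_d$ letters of $s$, let there be $r_d^0$ zeros and $r_d^1$ ones.

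That order patterns change at periodic points is known~\cite{EM}. We also need the number of levels affected.

\begin{lemma}\label{lem:switch}
Switches occur only at the points $z_d$ with $d$ good, which are distinct points of $(0,1)$. At $z_d$, exactly $r_d^0$ levels switch among the lines below $1/2$, and exactly $r_d^1$ among those above.
\end{lemma}

\pf{Proof}
If $y_i=y_j$ with $i<j\le L$, then $y_i,\dots,y_{L+1}$ lie on a nonzero cycle of $T$. Its least period $d$ divides $j-i$. Hence $d$ is good, $z=z_d$ and $y_j=y_{j-d}$. Conversely, for good $d$ the point $z_d$ lies in $(0,1)$ and has least period $d$.

At $z_d$ we have $y_{L+1-d}=y_{L+1}$. So $y_j$ coincides with an earlier line exactly when $j>L-r_d$. When $t$ lines meet, their order is reversed and $t-1$ levels switch. This is one level for each of these lines except the earliest.
\eop

From now on $s$ is uniformly distributed. For $r\le L-d$, the event $r_d\ge r$ imposes $r$ independent equalities and has probability $2^{-r}$. Thus $\mathbb E\,r_d^2\le3$ and
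\begin{equation}
\mathbb E\sum_dr_d=\sum_{r=1}^{L-1}(L-r)2^{-r}=\mu.
\label{eq:mu}
\end{equation}

\pf{Proof of Theorem~\ref{thm:main}(a)}
Let $s$ have $n_0$ zeros and $n_1$ ones. A word of $V_L$ determines $s$, and has $0\le k_1\le k_2=n_0\le k_3\le L$. Lemma~\ref{lem:switch} gives the exact formula
\begin{multline}
2^{-L}|V_L|=\mathbb E\,(n_0+1)(n_1+1)\\
+\mathbb E\sum_{d\ \rm good}\big[r_d^0(n_1+1)+r_d^1(n_0+1)-r_d^0r_d^1\big].
\label{eq:exact}
\end{multline}
The first term is $(L^2+3L+4)/4$. The second is at most
\[
S=\mathbb E\sum_{d=1}^{L-1}\ \sum_{j>L-r_d}(n_{1-s_j}+1).
\]
Write $j=L+1-r$ and condition on $r_d\ge r$. Between 1 and $r$ other letters are then forced to equal $s_j$. Each remaining letter differs from $s_j$ with probability $1/2$. The conditional mean of $n_{1-s_j}+1$ therefore lies between $(L-r+1)/2$ and $L/2$. By (\ref{eq:mu}), $S\le L\mu/2$ and $S=L^2/2+O(L)$. In particular,
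\[
|V_L|\le2^{L-2}(3L^2-L+4)+L,
\]
which is at most $\frac34L^22^L$ for $L\ge5$.

It remains to bound the loss in passing from (\ref{eq:exact}) to $S$. The products $r_d^0r_d^1$ have total mean $O(L)$. A given $d$ fails to be good with probability at most $2^{1-d/2}$. By Cauchy--Schwarz, such $d$ contribute at most $(L+1)\sum_d(3\cdot2^{1-d/2})^{1/2}=O(L)$. Hence $2^{-L}|V_L|=\frac34L^2+O(L)$.
\eop

\pf{Proof of Theorem~\ref{thm:main}(b)}
There are $\binom{L+3}3$ triples of levels, and $\binom{L+2}2$ of them contain a given level. Each triple gives one word, plus at most one for each switch of one of its levels. Apply Lemma~\ref{lem:switch} and (\ref{eq:mu}).
\eop

\subsection{Arbitrary bins}

Part (b) is of order $L^32^{-L}$. It overcounts because a point near the turning point can usually be moved to the other branch without changing the word. We show that when this move fails, one of the three levels is almost determined by $s$.

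\pf{Proof of Theorem~\ref{thm:main}(c)}
The lower bound follows from $V_L\subseteq U_L$. For the upper bound, take $L$ large, $R=\lceil4\log L\rceil$ and $h=\lfloor\log L-3\log\log L\rfloor$. Call $s$ {\it typical} if
\begin{itemize}
\item[(i)] its windows of length $R$ are all different;
\item[(ii)] no word of length $h$ occurs more than $\log^4L$ times;
\item[(iii)] the word $110^h$ starts at some position $i\le L/2$.
\end{itemize}
Condition (i) fails with probability at most $L^22^{-R}\le L^{-2}$. For (ii), split the starting positions by residue modulo $h$. Each count is binomial with mean $O(\log^2L)$, and exceeds $\log^3L$ with probability at most $2^{-\log^3L}$ by the Chernoff bound. Take a union over words and residues. By considering disjoint blocks, (iii) fails with probability $\exp(-\Omega(\log^2L))$.

Each $s$ gives at most $L$ orders of the lines, hence $O(L^4)$ words. So atypical $s$ account for $O(L^22^L)$ words. For every other $w\in U_L$, choose a compatible $s$ with the fewest ones. This $s$ is typical.

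{\it Step 1: each level switches $O(R^2)$ times.} Call the last $R$ lines {\it late} and the others {\it early}. By (i), early lines never cross each other, so the rank of each varies by at most $R$ with $z$. At a switch of level $k$, the lines of ranks $k$ and $k+1$ cross, and one of them is late. At most $R+2$ early lines ever take these ranks. Two lines cross at most once, so there are at most $R(2R+2)$ switches.

{\it Step 2: a choice of $z$.} Take an irrational $z$ compatible with $w$, with itinerary $\zeta$, and put $\sigma_j=s_j\dots s_L\zeta$. We claim that $z$ can be chosen so that any two of $\sigma_1,\dots,\sigma_L$ differ within $7R$ letters.

First, distinct sequences $P_d$ and $P_{d'}$, with $d<d'$, differ within $3R$ letters. If $d\ge R$, this follows from (i). If $d<R$ and $d'\ge2R$, it follows because (i) excludes a window of length $2R$ with period $d$. Otherwise $d+d'<3R$. We then use the Fine--Wilf theorem~\cite{FW}: sequences with periods $d$ and $d'$ that agree on their first $d+d'$ letters are equal.

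If $\sigma_{j-d}$ and $\sigma_j$ agree until the latter reaches $\zeta$, they have agreed on fewer than $R$ letters. Their further agreement is the common prefix of $B_d\zeta$ and $\zeta$, which is also the common prefix of $P_d$ and $\zeta$. So the claim holds unless $\zeta$ shares more than $6R$ letters with some $P_d$.

In that case, replace $z$ by an irrational point on the same side of $z_d$ whose itinerary first departs from $P_d$ at a position in $(3R,6R]$. If $P_d=0^\infty$, there is only one side. Otherwise (i) shows that $P_d$ has no run of $2R+1$ zeros, so the ordering rule offers both sides in this range. The first $3R$ letters of $\zeta$ are unchanged. Hence $z$ stays on the same side of every $z_{d'}$, and the order of the lines is preserved. This proves the claim.

{\it Step 3: changing one branch.} Let $i$ be the first position in (iii), so that $1/2<y_i\le1/2+2^{-h-2}$. Change $s_i$ from 1 to 0 and keep $z$ fixed. The point $y_i$ moves by at most $2^{-h-1}$, earlier points move less, and later points do not move.

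The new sequence has fewer ones, so it is not compatible with $w$. Thus two points $y_j,y_{j'}$ with $w_j\ne w_{j'}$ have changed order. Originally they were within $2^{-h}$ of each other, and a level of $w$ separated their ranks. By Step 2, one of $j,j'$ lies in $(i-7R,i]$.

An interval of length $2^{-h}$ meets at most three of the intervals on which the first $h$ itinerary letters are fixed. By (ii), it contains at most $3(\log^4L+h)$ of the points. A level of $w$ therefore lies within $O(\log^4L)$ of the rank of one of at most $7R$ specified early lines. These ranks vary by at most $R$ with $z$. So that level belongs to a set of size $O(\log^5L)$ which depends only on $s$.

Each typical $s$ thus leaves $O(L^2\log^5L)$ triples of levels. By Step 1, each triple gives $O(\log^2L)$ words. Summing over $s$ completes the proof.
\eop

The argument for (b) extends to maps with $b\ge2$ monotone branches and to $q$ bins, for itineraries that are not eventually periodic. Replace $g_0,g_1$ by affine maps onto $b$ equal subintervals, in one of $2^b$ patterns of orientation. Lines $y_{j-d}$ and $y_j$ can cross only if $j>L-r_d$, so the mean number of switches is at most $L$. The error on uniform noise is then at most
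\[
2^bq\binom{L+q-1}{q-1}(b/q)^L,
\]
which is exponentially small whenever $q>b$.

\subsection{The logistic map benchmark}

The periodic source has $a=3.83$ in the text of~\cite{Source} and $a=3.84$ in its tables. We treat both values. Define $\alpha_0=\alpha_1=\gamma_0=\gamma_1=1$, $\alpha_2=3/4$, and
\[
\alpha_k=\tfrac12\alpha_{k-2}+\tfrac14\alpha_{k-3},\qquad
\gamma_k=\tfrac12(\gamma_{k-1}+\alpha_{k-2}).
\]

\begin{theorem}\label{thm:bench}
Let $L\ge5$, and use $V_L$ in the first stage. The error on the random source is at most $\frac34L^22^{-L}$.

(a) Suppose the periodic data lie on the attracting cycle and $A$ has at least three letters. The period rule makes no error on the periodic source. Its error on the chaotic source is at most $\frac\pi22^{3-L}$.

(b) For arbitrary initial points of the periodic learning and test data, the depth rule makes no error on the periodic source. Its error on the chaotic source is at most
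\begin{multline}
\tfrac13\big(0.962\,\gamma_{L-3}+1.073\,\alpha_{L-4}+1.111\,\alpha_{L-3}\big)\\
-0.129\,\gamma_{L-4}.
\label{eq:depth}
\end{multline}

(c) For any classifier, even one that knows all three sources, the errors on the chaotic and random sources sum to at least $2^{-L}$.
\end{theorem}

\pf{Proof}
The first statement is Theorem~\ref{thm:main}(a). Almost every orbit at $a=4$ is resolved.

Let $J=[0.48,0.52]$. Evaluation at $0.48$ and $0.5$ gives $f^3(J)\subset[0.503,0.519]$ for $a=3.83$, and $f^3(J)\subset[0.482,0.498]$ for $a=3.84$. In both cases $f(J)$ lies in bin 3 and $f^2(J)$ in bin 0. The attracting cycle therefore repeats $230$ or $130$.

The first four iterates of $1/4$, and of $3/4$, exceed $1/2$. The fifth lies in $J$: it is $0.487\ldots$ or $0.497\ldots$ for the two values of $a$. These itineraries contain $1111$ but eventually avoid it, so they are not periodic. If two points of one orbit in different bins shared an itinerary, it would be periodic and would be shared by the boundary $1/4$ or $3/4$ between them. Hence every orbit of these two maps is resolved and passes the first stage.

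In (a), the learned period is 3. Only eight branch sequences have period 3, so (\ref{eq:cyl}) gives the bound.

In (b), consider first the periodic source. If $i\ge2$ and $x_i\ge1/4$, then $x_i\le a/4$ and $x_{i+1}>0.147$. If also $x_{i+1}<1/4$, then $x_{i+2}>1/4$. So $\delta\le1$ for both learning and test data, and no error occurs.

A chaotic word is therefore classified correctly whenever $300$ occurs in $w_2\dots w_L$. In the coordinate $\theta$, bin 0, the union of bins 1 and 2, and bin 3 are the three thirds of $[0,1]$. The map $T$ sends the middle third onto the last, and each outer third linearly onto the first two. Start uniformly in the first, middle or last third and take $k\ge1$ further steps. Conditioning on the next steps shows that $300$ is avoided with probability $\gamma_k$, $\alpha_{k-1}$ or $\alpha_k$, respectively.

The second and third points of the orbit have densities
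\[
\rho_2=\frac\pi2\sin\frac{\pi\theta}2,\qquad
\rho_3=\frac\pi4\Big(\sin\frac{\pi\theta}4+\cos\frac{\pi\theta}4\Big).
\]
On the three thirds, $\rho_3$ is at most $0.962$, $1.073$ and $1.111$. The first line of (\ref{eq:depth}) thus bounds the probability that $w_3\dots w_L$ avoids $300$.

We may subtract the probability that this happens while $w_2w_3w_4=300$. The latter condition says that the second point lies in $(11/12,1]$. There $\rho_2/12>0.129$, and $T^2$ maps this interval linearly onto the first third. The probability subtracted is at least $0.129\,\gamma_{L-4}$.

For (c), let $P$ be the law of the chaotic source. The two errors sum to at least $\sum_w\min(P(w),4^{-L})$. Group the words by their $2^L$ branch sequences. By (\ref{eq:cyl}), each group contributes at least $4^{-L}$.
\eop

Table~\ref{tab} evaluates these bounds. For $L=10$, the values needed in (\ref{eq:depth}) are $\alpha_6=1/2$, $\alpha_7=7/16$, $\gamma_6=23/32$ and $\gamma_7=41/64$.

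\begin{table*}
\caption{Success percentages for test length $L$. The NSRPS columns are the frequencies over 50 trials reported in~\cite{Source} for learning length 25. The other columns are lower bounds from Theorem~\ref{thm:bench}, rounded down.}
\label{tab}
\begin{tabular}{|c||c|c|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{NSRPS, reported}&\multicolumn{3}{c||}{Period rule, transients removed}&\multicolumn{3}{c|}{Depth rule, transients kept}\\
\hline
$L$&Periodic&Chaotic&Random&Periodic&Chaotic&Random&Periodic&Chaotic&Random\\
\hline
10&60&48&38&100&98.7&92.6&100&54.6&92.6\\
15&70&60&22&100&99.96&99.4&100&75.4&99.4\\
20&64&64&30&100&99.998&99.97&100&86.6&99.97\\
25&74&58&42&100&99.9999&99.998&100&92.7&99.998\\
\hline
\end{tabular}
\end{table*}

\subsection{Analysis of results}

\begin{itemize}
\item Every guarantee in Table~\ref{tab} exceeds the corresponding NSRPS figure. The smallest margin, 54.6\% against 48\%, is within the sampling error of 50 trials. We claim no improvement at test length 5, which~\cite{Source} also reports.
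\item With the period rule, every error is $O(L^22^{-L})$. By Theorem~\ref{thm:bench}(c), no complexity measure or trained classifier can improve this exponential rate, whatever the amount of learning data.
\item The table uses the fact that the bins are aligned. Without that knowledge, Theorem~\ref{thm:main}(b) recognizes noise with probability at least 92.1\%, 99.4\% and 99.96\% at lengths 15, 20 and 25. At length 10 it guarantees only 20\%.
\item The gain comes from assuming a one-dimensional map with few monotone branches. NSRPS can also be applied to data without this structure.
\end{itemize}

\section{Conclusions and Future Work}

The NSRPS measure does separate periodic, chaotic and random sequences when they are long. For short sequences, testing the order constraints of a unimodal map gives much higher success rates, with proof. Among tests that never call a chaotic orbit random, this test has the least error on noise at every length. That error is asymptotic to $\frac34L^22^{-L}$ for aligned bins, and arbitrary bins increase it by at most a power of $\log L$.

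The following problems remain open.
\begin{itemize}
\item Remove the logarithmic factor in Theorem~\ref{thm:main}(c), and decide whether membership in $U_L$ can be tested in polynomial time.
\item Decide whether $N\log L/L$ converges for random words. Theorem~\ref{thm:nsrps} concerns thresholds on $N$, and leaves open the rule of~\cite{Source} that compares increments of $N$.
\item Find an optimal second stage when transients are present.
\item Obtain comparable guarantees under observational noise and for maps in higher dimensions.
\end{itemize}

\end{document}
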